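# Sharp 3-mixing, and mixing of all orders with polynomial exponents, for time-changes of horocycle flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponent of 3-mixing for every smooth time-change of a compact horocycle flow. We also prove $k$-mixing with an exponent that decays only polynomially in $k$. For Lipschitz functions of $k$ variables, a polynomial decay in $k$ is unavoidable.

## 1. Results

Let $M=\Gamma\backslash \mathrm{SL}_2(\mathbb R)$ be compact, with Haar probability measure $m$ and a fixed Riemannian metric. Put
$$U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Let $h_tx=x\exp(tU)$ and $g_sx=x\exp(sX)$, so that $h_tg_s=g_sh_{e^st}$. We write $W^n$ for the $L^2$ Sobolev spaces. The space $W^6\subset C^4$ is an algebra.

Fix a positive $\tau\in W^6$ with $m(\tau)=1$. The time-change $\phi_t$ is the flow of $U_\tau=U/\tau$. It preserves $\mu=\tau m$. For a tuple of times we write $\Delta=\min_{i\ne j}|t_i-t_j|$.

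Let $\lambda_1$ be the smallest positive Casimir eigenvalue on $L^2(M)$, and put
$$\beta_0=\tfrac12\Big(1-\sqrt{\max(0,1-4\lambda_1)}\Big).$$
Set $\beta=\beta_0$ if $\lambda_1\neq1/4$. If $\lambda_1=1/4$, let $\beta$ be any number in $(1/3,1/2)$. Our only dynamical input for upper bounds is the following estimate of Flaminio and Forni ([FF, Theorem 1.5]; see also [R1]):
$$\Big|\int_0^r f(h_\rho x)\,d\rho-r\,m(f)\Big|\ll\|f\|_{W^4}|r|^{1-\beta}\qquad(x\in M,\ r\in\mathbb R).\tag{E}$$

### Previous results

* **Two-point correlations.** Forni and Ulcigrai [FU] proved the rate $\Delta^{-\beta}$. Ravotti [R2] improved this to $\Delta^{-2\beta}$ for data in $W^7$, with asymptotics when $\lambda_1<1/4$. This matches Ratner's exponent [Ra] for $h_t$.
* **Three-point correlations.** Kanigowski and Ravotti [KR1] proved a rate $\Delta^{-\gamma}$ for data in $W^6$. Their proof gives $\gamma$ of order $\beta^3$.
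* **All orders.** A rate $\Delta^{-\gamma_k}$ was proved for $h_t$ by Björklund, Einsiedler and Gorodnik [BEG], and for time-changes of unipotent flows by Kanigowski and Ravotti [KR2]. Both proofs apply Cauchy–Schwarz at each step of an induction on $k$, so their exponents decay at least exponentially in $k$. Wang [W] obtains better dependence on $k$ for partially hyperbolic algebraic actions, a class that excludes unipotent flows.

### New results

**Theorem A.**

1. For $f_0,f_1,f_2\in W^6$ and $\Delta\ge1$,
$$\Big|\int\prod_{i=0}^2f_i\circ\phi_{t_i}\,d\mu-\prod_{i=0}^2\mu(f_i)\Big|\ll\Delta^{-2\beta}\prod_{i=0}^2\|f_i\|_{W^6}.$$
2. If $\tau,f_i\in C^{23}$ and all $\mu(f_i)=0$, then for all times
$$\Big|\int\prod_{i=0}^2f_i\circ\phi_{t_i}\,d\mu\Big|\ll\prod_{i<j}(1+|t_i-t_j|)^{-\beta}\prod_{i=0}^2\|f_i\|_{C^{23}}.$$
3. For every $\Gamma$ and $\tau$, part 1 fails with any exponent larger than $2\beta_0$.

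Thus the main theorem of [KR1] holds, under its original hypotheses, with the optimal exponent (up to an arbitrarily small loss when $\lambda_1=1/4$). If $\lambda_1>1/4$, the rate is $\Delta^{-1}$, and it is $\Delta^{-3/2}$ for smooth data with mean-zero observables.

**Theorem B.** There is an absolute constant $c>0$ with the following property. Let $k\geq2$ and $\Delta\ge1$, and put
$$\mathcal W(\mathbf t)=\sup_F\Big|\int F(\phi_{t_1}x,\dots,\phi_{t_k}x)\,d\mu(x)-\mu^{\otimes k}(F)\Big|,$$
where $F:M^k\to\mathbb R$ satisfies $\|F\|_\infty+\operatorname{Lip}(F)\le1$.

1. For all such times, $\mathcal W(\mathbf t)\ll_k\Delta^{-c\beta^9k^{-19}}$.
2. If $\max|t_i-t_j|\le A\Delta$, then $\mathcal W(\mathbf t)\ll_{k,A}\Delta^{-c\beta^2k^{-2}}$.
3. If $t_i=i\Delta$, then $\mathcal W(\mathbf t)\gg_k\Delta^{-1/(k-1)}$.

Taking $F=f_1\otimes\dots\otimes f_k$ gives $k$-mixing for Lipschitz observables. To our knowledge, the polynomial dependence on $k$ is new even for $h_t$. The power $19$ is not optimized, and we do not determine the optimal exponent for $k\ge4$.

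Implied constants may always depend on $M,\tau,\beta$.

**Methods and credit.** Both proofs use shearing, as in [Ma, FU, KR1]. For Theorem A we shear along $X$ and $V$ simultaneously. This shows that differentiating a triple correlation with respect to a gap gains the inverse of that gap.

For Theorem B we show that the joint law has almost full entropy at a small scale. Lemma 5 is an elementary entropy version of the subcritical multislicing estimates of Bénard and He [BH]; see also [L]. The final passage from large entropy to equidistribution follows an idea of Venkatesh [V], as used in [LMW].

## 2. Proof of Theorem A

### 2.1. Calculus along horocycles

Let $T(x,r)=\int_0^r\tau(h_\rho x)\,d\rho$, so that $\phi_{T(x,r)}x=h_rx$. On $M\times\mathbb R$ define
$$\hat X=X-r\partial_r,\qquad \hat V=V+r^2\partial_r.$$
Conjugation by $\exp(-rU)$ sends $X$ to $X+rU$ and $V$ to $V-2rX-r^2U$. Hence
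$$\hat X[f(h_rx)]=(Xf)(h_rx),\qquad \hat V[f(h_rx)]=(Vf-2rXf)(h_rx).\tag{1}$$
For a function $\Phi(x,\rho)$, the fundamental theorem of calculus gives
$$\hat X\int_0^r\Phi\,d\rho=\int_0^r(\hat X-1)\Phi\,d\rho,\qquad \hat V\int_0^r\Phi\,d\rho=\int_0^r(\hat V+2\rho)\Phi\,d\rho.\tag{2}$$
For compactly supported $\Phi$, the same formulas compute the $X$- and $V$-derivatives of $\int_0^{\pm\infty}\Phi\,d\rho$.

For $R\ge1$, an *$R$-moment of order $n$* is a function
$$I(x,r)=\frac1R\int_0^r(\rho/R)^j\,q(h_\rho x)\,d\rho,\qquad |r|\ll R,$$
where $0\le j\le n$, and $q$ is either $1$ or $D\tau$ for a word $D$ of length at most $n$ in $X,V$. For example, $r/R$ and $T/R$ are moments of order $0$. Moments have three properties.

* By (1) and (2), $\hat X$ and $\hat V/R$ send a moment of order $n$ to a combination, with bounded coefficients, of moments of order $n+1$.
* If $\tau\in C^n$, then $I=O(1)$ and $\partial_rI,\ UI=O(1/R)$. The bound on $UI$ follows by integration by parts.
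* If $\tau\in W^{n+4}$, then (E) gives $I=\bar I(r)+O(R^{-\beta})$, where $\bar I$ is obtained by replacing $q$ with $m(q)$.

Let $|F|_{n,R}$ be the maximum of $\|DF\|_\infty$ over words $D$ of length at most $n$ in $X$ and $V/R$. It is nonincreasing in $R$.

**Lemma 1.** If $1\le a\le b$ and $J$ is an interval of length at most $b$, then
$$\Big|\int_JF(h_rx)\,dr-|J|\,m(F)\Big|\ll |F|_{4,a}\;b\,(a/b)^\beta.$$

*Proof.* Replacing $F$ by $F\circ g_{-\log a}$ reduces the claim to $a=1$. Let $\tilde F=\int\chi(r)F\circ h_r\,dr$, where $\chi\in C_c^\infty(\mathbb R)$ has integral $1$. By (1), (2) and integration by parts, $\|\tilde F\|_{C^4}\ll|F|_{4,1}$. The integrals of $F$ and $\tilde F$ along any horocycle arc differ by $O(\|F\|_\infty)$. Apply (E) to $\tilde F$. ∎

**Lemma 2.** Let $\tau,f\in W^{n+4}$, $\mu(f)=0$ and $R\ge1$. Then $f=F+R\,U_\tau F'$, where $\mu(F)=\mu(F')=0$ and
$$|F|_{n,R}+|F'|_{n,R}\ll R^{-\beta}\|f\|_{W^{n+4}}.$$

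*Proof.* Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=1$, and set
$$F=-\frac1R\int_0^\infty\psi'(t/R)\,f\circ\phi_t\,dt,\qquad F'=-\frac1R\int_0^\infty\psi(t/R)\,f\circ\phi_t\,dt.$$
Integration by parts gives the decomposition.

Both functions have the form $R^{-1}\int_0^\infty\chi(T/R)\,(\tau f)(h_rx)\,dr$. By (1) and (2), a word of length at most $n$ in $X,V/R$ turns this into a bounded sum of terms
$$\frac1R\int_0^\infty c(x,r)\,(D(\tau f))(h_rx)\,dr.$$
Here $D$ is a word of length at most $n$ in $X,V$. The weight $c$ is a bounded multiple of a product of moments and some $\chi^{(j)}(T/R)$. So $c$ is supported in $r\ll R$ and $\partial_rc=O(1/R)$. Since $m(D(\tau f))=0$, integration by parts and (E) give the bound. ∎

### 2.2. Differentiating with respect to the gaps

Let $t_0t_2<0$, and suppose $a=|t_0|\le b=|t_2|$. Define
$$\mathcal C(\theta_0,\theta_2)=\int F_0\circ\phi_{\theta_0t_0}\cdot F_1\cdot F_2\circ\phi_{\theta_2t_2}\,d\mu .$$

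**Proposition 3.** There is $a_0\geq1$ such that the following hold for $a\ge a_0$.

1. If $|\nu|\le2$, then $|\partial^\nu\mathcal C(1,1)|\ll\prod_i|F_i|_{2,b}$.
2. If $\tau\in C^{23}$, $\mu(F_2)=0$ and $|\nu|\le3$, then
$$|\partial^\nu\mathcal C(1,1)|\ll(a/b)^\beta\,|F_0|_{19,a}\,|F_1|_{19,a}\,|F_2|_{19,b}.$$

*Proof.* Work on $M\times\mathbb R^2$ with coordinates $(x,r_0,r_2)$ and measure $d\sigma=dm\,dr_0\,dr_2/(ab)$. Put $\Theta_i=T(x,r_i)/t_i$ for $i=0,2$. For $\chi\in C_c((\frac12,\frac32)^2)$, a change of variables gives
$$\int\chi\,\mathcal C\,d\theta=\int\chi(\Theta)\,\Pi\,d\sigma,\qquad \Pi=(\tau F_0)(h_{r_0}x)\,(\tau F_1)(x)\,(\tau F_2)(h_{r_2}x).$$
Below, "moments" means $a$-moments of $(x,r_0)$ and $b$-moments of $(x,r_2)$. Consider the vector fields
$$Z=X-r_0\partial_{r_0}-r_2\partial_{r_2},\qquad Z'=t_2^{-1}\big(V+r_0^2\partial_{r_0}+r_2^2\partial_{r_2}\big).$$
Their divergences are $-2$ and $2(r_0+r_2)/t_2$. Since $a\le b$, both fields send moments to bounded combinations of moments.

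By (1), (2) and (E),
$$\hat XT=\int_0^r(X\tau-\tau)(h_\rho x)\,d\rho=-r+O(|r|^{1-\beta}),$$
$$\hat VT=\int_0^r(V\tau-2\rho X\tau+2\rho\tau)(h_\rho x)\,d\rho=r^2+O(|r|^{2-\beta})\qquad(|r|\ge1).$$
So, on the region $\Theta\in(\frac12,\frac32)^2$,
$$\begin{pmatrix}Z\Theta_0&Z\Theta_2\\Z'\Theta_0&Z'\Theta_2\end{pmatrix}=\begin{pmatrix}-\Theta_0&-\Theta_2\\-(a/b)\Theta_0^2&\Theta_2^2\end{pmatrix}+O(a^{-\beta}).$$
For large $a_0$, the determinant $\mathfrak d$ of the left side satisfies $|\mathfrak d|\ge1/10$. Inverting the matrix gives combinations $Y_0,Y_2$ of $Z,Z'$ with $Y_i\Theta_j=\delta_{ij}$.

We have $(\partial_i\chi)(\Theta)=Y_i[\chi(\Theta)]$. Repeated integration by parts therefore gives
$$\int\chi\,\partial^\nu\mathcal C\,d\theta=\sum\int\chi(\Theta)\,c\;G_0(h_{r_0}x)\,G_1(x)\,G_2(h_{r_2}x)\,d\sigma,\tag{3}$$
first for smooth $\chi$ and then for continuous $\chi$. The sum has boundedly many terms. Each $c$ is a polynomial, with bounded coefficients, in $1/\mathfrak d$ and moments of order $|\nu|+1$. By (1), $G_i=D_i(\tau F_i)$ for a word $D_i$ of length at most $|\nu|$ in $X,V/b$.

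The right side of (3) is $O(\|\chi\|_{L^1}\prod_i|F_i|_{|\nu|,b})$. For $|\nu|\le2$ the moments are bounded because $\tau\in C^4$. This proves part 1.

For part 2, normalize the three norms to be $1$. Cutting off $(\theta-1)_+^5/5!$ gives $C^4$ functions $\chi,\tilde\chi$ supported in $[\frac34,\frac54]$ such that $u(1)=\int\chi u+\int\tilde\chi\,u^{(6)}$ for all $u\in C^6$. So it suffices to bound each term of (3) when $|\nu|\le15$ and the cutoff is a product of two such functions.

Write such a term as $\int\Phi(x,x)\,dm(x)$. Here $\Phi(x,y)$ is the integral against $dr_0\,dr_2/(ab)$ in which $x$ is replaced by $y$ in $G_2$ and in all $b$-moments, including $\Theta_2$. The lower bound on $|\mathfrak d|$ persists, because we estimated the two columns separately.

We claim that
$$|\Phi(\cdot,y)|_{4,a}+b\,|U_y\Phi(\cdot,y)|_{4,a}\ll1.$$
Derivatives in $x$ are handled by (1) and (2). For $U_y$, write $U_y[G_2(h_{r_2}y)]=\partial_{r_2}[G_2(h_{r_2}y)]$ and integrate by parts. The derivative then falls on a $b$-moment and gains $1/b$. This proves the claim.

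Let $\bar\Phi(y)=\int\Phi(x,y)\,dm(x)$. Integrate the identity
$$\Phi(h_rx,h_rx)=\Phi(h_rx,x)+\int_0^r(U_y\Phi)(h_rx,h_\rho x)\,d\rho$$
over $r\in[0,b]$. Applying Lemma 1 in the first variable, on the intervals $[0,b]$ and $[\rho,b]$, gives
$$\frac1b\int_0^b\Phi(h_rx,h_rx)\,dr=\frac1b\int_0^b\bar\Phi(h_rx)\,dr+O((a/b)^\beta).$$
Hence $\int\Phi(x,x)\,dm=m(\bar\Phi)+O((a/b)^\beta)$.

Finally, replace every $b$-moment $I$ by $\bar I(r_2)$. This changes $\Phi$ by $O(b^{-\beta})$. Afterwards $y$ occurs only in $G_2(h_{r_2}y)$, and $m(G_2)=0$. So $m(\bar\Phi)=O(b^{-\beta})$. ∎

### 2.3. The upper bounds

Translate and relabel the times so that $t_1=0$, $t_0t_2\le0$ and $a=|t_0|\le b=|t_2|$.

Suppose $a\ge a_0$ and $\mu(f_0)=\mu(f_2)=0$. Decompose $f_0$ at scale $a$ and $f_2$ at scale $b$ by Lemma 2 with $n=2$. The operators $aU_\tau$ and $bU_\tau$ become $\pm\partial_{\theta_0}$ and $\pm\partial_{\theta_2}$. Part 1 of Proposition 3 gives
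$$\Big|\int f_0\circ\phi_{t_0}\cdot f_1\cdot f_2\circ\phi_{t_2}\,d\mu\Big|\ll(ab)^{-\beta}\prod\|f_i\|_{W^6}.\tag{4}$$
Taking $f_1=1$ and $a=b=|t|/2$ yields, for all $f,f'\in W^6$,
$$|\mu(f\cdot f'\circ\phi_t)-\mu(f)\mu(f')|\ll(1+|t|)^{-2\beta}\|f\|_{W^6}\|f'\|_{W^6}.\tag{5}$$
Part 1 of Theorem A is trivial for $a<a_0$. For $a\geq a_0$, subtract the means of $f_0$ and $f_2$ and apply (4) and (5).

For part 2 with $a<a_0$, apply (5) to $f_0\circ\phi_{t_0}\cdot f_1$ and $f_2$. For $a\ge a_0$, decompose $f_0,f_1$ at scale $a$ and $f_2$ at scale $b$, with $n=19$. Since $U_\tau$ preserves $\mu$, the operator $aU_\tau$ on the middle function becomes $-(a/t_0)\partial_{\theta_0}-(a/t_2)\partial_{\theta_2}$. Part 2 of Proposition 3 gives the factor
$$(a/b)^\beta a^{-2\beta}b^{-\beta}=(ab^2)^{-\beta},$$
as required.

### 2.4. Optimality

This is a statement about two-point correlations; compare [Ra, R2]. We give a short proof valid for every $\tau$.

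Let $\varphi$ be a real, normalized Laplace eigenfunction on $\Gamma\backslash\mathbb H$ with eigenvalue $z(1-z)$, lifted to $M$. Take $z=\beta_0$ if $\lambda_1<1/4$. Otherwise take $z=\frac12+i\kappa$ with $\kappa>0$.

The correlation $m(\varphi\cdot\varphi\circ h_t)$ is the spherical function $P_{-z}(1+t^2/2)$. In the first case it is asymptotic to a positive multiple of $t^{-2\beta_0}$. In the second it equals $\operatorname{Re}(c\,t^{-1+2i\kappa})+O(t^{-3})$ with $c\ne0$. For $S_R=\int_0^R\varphi\circ h_t\,dt$ we obtain, respectively,
$$m(S_R^2)\asymp R^{2-2\beta_0},\qquad m(S_R^2)=R\big(c_0+\operatorname{Re}(c_1R^{2i\kappa})+o(1)\big),\quad c_1\ne0.\tag{6}$$

The same holds for $\mu(S_R^2)$. Indeed, $|S_R\circ h_r-S_R|\ll|r|$, so up to $o(R^{2-2\beta_0})$ we may replace $\tau$ by its horocycle average of any fixed length. These averages tend uniformly to $1$.

Put $f=\varphi/\tau$, so that $\mu(f)=0$. Applying (E) to $\tau$ and then to $\varphi$ gives
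$$\int_0^Rf\circ\phi_t\,dt=S_R+O(R^{(1-\beta)^2})=S_R+o(R^{1-\beta_0}).$$
Thus the variance of this integral also satisfies (6).

Suppose $\mu(f\cdot f\circ\phi_t)=O(t^{-\gamma})$ with $\gamma>2\beta_0$. In the first case the variance would be $o(R^{2-2\beta_0})$. In the second, the variance divided by $R$ would converge. Both contradict (6). The observables $(f,f,1)$ at times $(0,t,2t)$ now prove part 3. ∎

## 3. An entropy inequality

From now on, implied constants may also depend on $k$. We put $L=\log\Delta$ and may assume that $L$ is large. All error terms are uniform in the times.

### 3.1. Charts

For $s\ge0$, let $\phi^s_t=g_s\phi_{e^st}g_{-s}$. This is the flow of $U/\tau_s$, where $\tau_s=\tau\circ g_{-s}$. Put
$$B(p,w)=\begin{pmatrix}1+p&0\\w&(1+p)^{-1}\end{pmatrix},\qquad\Psi^s_y(u,p,w)=\phi_u^s(yB(p,w)).$$

**Lemma 4.** On a fixed neighbourhood of $0$, the maps $\Psi_y^s$ are charts at $y$, bi-Lipschitz uniformly in $y$ and $s$. For $|t|\le1$ and small $\zeta=(u,p,w)$,
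$$\phi^s_t\Psi^s_y(\zeta)=\Psi^s_{\phi^s_ty}\Big((u+2tp-t^2w,\ p-tw,\ w)+O(|\zeta|^2+e^{-\beta s}|\zeta|)\Big).\tag{7}$$
In particular, these maps $\phi_t^s$ are uniformly Lipschitz. For $0\le\ell\le s$,
$$g_{-\ell}\Psi^s_y(u,p,w)=\Psi^{s-\ell}_{g_{-\ell}y}(e^\ell u,\ p,\ e^{-\ell}w).\tag{8}$$

*Proof.* Formula (8) follows from $g_{-\ell}(yB(p,w))=(g_{-\ell}y)B(p,e^{-\ell}w)$. The same identity shows that $(p,w)\mapsto\tau_s(yB(p,w))$ is bounded in $C^2$, uniformly in $y,s$. Its gradient at $0$ is $(2X\tau,e^{-s}V\tau)(g_{-s}y)$.

Matrix multiplication gives
$$B(p,w)\exp(\sigma U)=\exp(rU)B(p-rw,w),\qquad\sigma=\frac{r}{(1+p)(1+p-rw)}.$$
So the $\phi^s$-time from $yB(p,w)$ to $(h_ry)B(p-rw,w)$ is
$$T_s(r,p,w)=\int_0^r\frac{\tau_s\big((h_\rho y)B(p-\rho w,w)\big)}{(1+p-\rho w)^2}\,d\rho .$$
The map $(r,p,w)\mapsto(h_ry)B(p-rw,w)$ is a smooth chart independent of $s$. Also $\partial_rT_s\asymp1$, and $T_s$ is uniformly $C^2$ in $(p,w)$ for bounded $r$. This proves the first assertion.

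Choose $r$ with $T_s(r,0,0)=t$. Then
$$\phi_t^s\Psi_y^s(\zeta)=\Psi^s_{\phi_t^sy}\big(u+t-T_s(r,p,w),\ p-rw,\ w\big).$$
Apply (E) to $\tau$ and $X\tau$ on arcs of length $O(e^s)$. Up to errors $O(e^{-\beta s})$, this gives $r=t$, $\partial_pT_s(r,0,0)=-2t$ and $\partial_wT_s(r,0,0)=t^2$. Taylor's formula proves (7). ∎

### 3.2. Three translates

For $\alpha>0$, partition $M$ into the Voronoi cells of a maximal $e^{-\alpha}$-separated set. For $\alpha=0$, use the trivial partition. These *$\alpha$-cells* have diameter $O(e^{-\alpha})$ and measure $\asymp e^{-3\alpha}$.

For a random point $\mathbf y\in M^k$, let $H_{\boldsymbol\alpha}(\mathbf y)$ be the Shannon entropy of its $\boldsymbol\alpha$-cell, which is the tuple of the $\alpha_i$-cells of the $y_i$. We say that one discrete variable *determines* another if it leaves only $O(1)$ possibilities for it. The conditional entropy is then $O(1)$.

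**Lemma 5.** Suppose that for each $i$,
$$\ell_i\ge0,\qquad\alpha_i\ge3\ell_i,\qquad\beta s_i\ge2\ell_i,\qquad|v_i|\le1,$$
with $|v_i|=1$ whenever $\ell_i>0$. Let $\theta_1,\theta_2,\theta_3\in[0,1]$ have minimal distance $\delta>0$. Put $z_i^j=g_{-\ell_i}\phi^{s_i}_{v_i\theta_j}y_i$. Then, for every random point $\mathbf y$,
$$\sum_{j=1}^3H_{\boldsymbol\alpha}(\mathbf z^j)\ge\sum_{\xi=-1}^1H_{\boldsymbol\alpha+\xi\boldsymbol\ell}(\mathbf y)-18k\log\frac1\delta-O(1).$$

*Proof.* Coordinates with bounded $\alpha_i$ contribute $O(1)$, so we discard them.

The map $z_i^j\mapsto y_i$ is $O(e^{\ell_i})$-Lipschitz. Hence each of the six cells in the inequality determines the $(\boldsymbol\alpha-\boldsymbol\ell)$-cell of $\mathbf y$. By the chain rule we may condition on that cell. Now $H_{\boldsymbol\alpha-\boldsymbol\ell}(\mathbf y)=0$, and coordinates with $\ell_i=0$ can also be discarded.

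In each remaining coordinate, use the chart $\Psi^{s_i}$ based at a fixed point of the cell. Then $y_i$ has coordinates $\zeta_i=(u_i,p_i,w_i)=O(e^{\ell_i-\alpha_i})$. By hypothesis, the error in (7) is $O(e^{-\alpha_i-\ell_i})$. The coordinates of $z_i^j$ given by (8) are $O(e^{-\alpha_i/3})$, so they remain in the chart.

Define
$$\pi_i(t)=u_i+2tp_i-t^2w_i,$$
$$\pi_i[t,t']=u_i+(t+t')p_i-tt'w_i=\pi_i(t)+(t'-t)(p_i-tw_i).$$
Introduce the discrete variables
$$\mathcal F_j=\big(\lfloor e^{\alpha_i+\ell_i}\pi_i(v_i\theta_j)\rfloor\big)_i,\qquad\mathcal B_{jl}=\big(\lfloor e^{\alpha_i}\pi_i[v_i\theta_j,v_i\theta_l]\rfloor\big)_i,\qquad\mathcal G_j=(\mathcal B_{jl})_{l\ne j}.$$
Let $\mathcal R$ be the $\boldsymbol\alpha$-cell of $\mathbf y$. By (7) and (8), the $\boldsymbol\alpha$-cell of $\mathbf z^j$ determines $\mathcal F_j$ and $\mathcal G_j$. Also $\mathcal R$ determines $\mathcal G_j$. Therefore
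$$H_{\boldsymbol\alpha}(\mathbf z^j)\ge H(\mathcal G_j)+H(\mathcal F_j\mid\mathcal R)-O(1).$$

The linear map from $\zeta_i$ to the three numbers $\pi_i(v_i\theta_j)$ has inverse of norm $O(\delta^{-2})$, by Lagrange interpolation. So
$$\sum_jH(\mathcal F_j\mid\mathcal R)\ge H(\mathcal F_1,\mathcal F_2,\mathcal F_3)-H(\mathcal R)\ge H_{\boldsymbol\alpha+\boldsymbol\ell}(\mathbf y)-H_{\boldsymbol\alpha}(\mathbf y)-6k\log\frac1\delta-O(1).$$

The same inverse bound holds for the three numbers $\pi_i[v_i\theta_j,v_i\theta_l]$ with $j<l$, because $\pi[t,t']-\pi[t,t'']=(t'-t'')(p-tw)$. Since $\mathcal B_{jl}=\mathcal B_{lj}$, Han's inequality (the entropy form of Loomis–Whitney) gives
$$\sum_jH(\mathcal G_j)\ge2H(\mathcal B_{12},\mathcal B_{13},\mathcal B_{23})\ge2H_{\boldsymbol\alpha}(\mathbf y)-12k\log\frac1\delta-O(1).$$
Adding the estimates proves the lemma. ∎

### 3.3. A submean inequality

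For *heights* $s_i\ge0$ and *levels* $\alpha_i\ge0$, put
$$Y^{\mathbf s}(x)=(g_{s_i}\phi_{t_i}x)_i.$$
For a random point $x\in M$ with bounded density $\psi$ with respect to $\mu$, let $K(x)=\int\psi\log\psi\,d\mu\ge0$. Define
$$\mathcal D(\mathbf s,\boldsymbol\alpha)=\sup_x\Big\{3\sum_i\alpha_i-H_{\boldsymbol\alpha}(Y^{\mathbf s}(x))-40k\,K(x)\Big\},$$
where the supremum is over all such random points. A scalar argument stands for a constant vector.

Counting cells gives
$$-O(1)\le\mathcal D(\mathbf s,\boldsymbol\alpha)\le3|\boldsymbol\alpha|_1,\qquad|\mathcal D(\mathbf s,\boldsymbol\alpha)-\mathcal D(\mathbf s,\boldsymbol\alpha')|\le3|\boldsymbol\alpha-\boldsymbol\alpha'|_1+O(1).\tag{9}$$
The measure $(g_s\phi_t)_*\mu$ has bounded density, and relative entropy decreases under maps. Hence
$$\mathcal D(\mathbf s,\boldsymbol\alpha)\le O(1)\quad\text{if at most one }\alpha_i\text{ is nonzero}.\tag{10}$$

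Fix $S\subset\{1,\dots,k\}$ with $|S|\ge2$. In the rest of this section, vectors are indexed by $S$. Levels outside $S$ are zero, so heights there are irrelevant.

A *speed* is a vector $\boldsymbol\omega$ of one of two forms, with $\epsilon>0$:
$$\omega_i=\epsilon\quad\text{(constant)},\qquad\qquad\omega_i=\epsilon(t_i-t_o)\ \text{ for some }o\in S\quad\text{(shear)}.$$
It raises the heights to $s_i^\omega=\max(s_i,\log|\omega_i|)$.

**Proposition 6.** Let $\boldsymbol\ell=\mathbf s^\omega-\mathbf s$. Suppose that $2\ell_i/\beta\le s_i^\omega\le L/2$ and $3\ell_i\le\alpha_i\le\beta L/2$ for all $i\in S$. Then
$$\mathcal D(\mathbf s,\boldsymbol\alpha)\le\frac13\sum_{\xi=-1}^1\mathcal D(\mathbf s^\omega,\boldsymbol\alpha+\xi\boldsymbol\ell)+O(1).$$

*Proof.* For $\theta\in[0,1]$, let $\Phi_\theta=\phi_{\epsilon\theta}$ in the constant case and $\Phi_\theta=\phi_{-t_o}g_{\epsilon\theta}\phi_{t_o}$ in the shear case. Put $v_i=\omega_ie^{-s_i^\omega}$. Then $|v_i|\le1$, with equality if $\ell_i>0$. We claim that
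$$\operatorname{dist}\Big(Y_i^{\mathbf s}(\Phi_\theta x),\ g_{-\ell_i}\phi^{s_i^\omega}_{v_i\theta}Y_i^{\mathbf s^\omega}(x)\Big)\ll e^{-\alpha_i}.\tag{11}$$

In the constant case the two points coincide. In the shear case, any $i\neq o$ in $S$ gives $\epsilon\Delta\le|\omega_i|\le\Delta^{1/2}$, so $\epsilon\le\Delta^{-\beta}$. For $0\le u\le1$ we have $\phi_tg_ux=g_u\phi_{t'}x$, where $t'=T(x,r)$ and $r$ is defined by
$$e^ut=\int_0^r\tau(g_uh_\rho x)\,d\rho.$$
Taylor's formula and (E), applied to $X\tau$, give $t'=t+ut+O(u|t|^{1-\beta}+u^2|t|)$. Consequently
$$\phi_{t_i}\Phi_\theta x=g_{\epsilon\theta}\,\phi_{t_i+\theta\omega_i+O(|\omega_i|\Delta^{-\beta})}\,x.$$
After applying $g_{s_i}$, the distance in (11) is $O(e^{\ell_i}\Delta^{-\beta})=O(e^{-\alpha_i})$. This proves the claim.

Let $x'$ be a random point with bounded density. Let $\theta$ be uniform on $[0,1]$ and independent of $x'$, and put $x=\Phi_\theta^{-1}x'$. Let $J\geq0$ be the expected relative entropy of the law of $\theta$ given $x$, with respect to Lebesgue measure.

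The $\mu$-Jacobian of $\Phi_\theta$ is bounded above and below. The chain rule for the relative entropy of $(x,\theta)$ therefore gives
$$K(x)+J=K(x')+O(1).\tag{12}$$

Given $x$, draw three independent copies $\boldsymbol\theta=(\theta_1,\theta_2,\theta_3)$ from the conditional law of $\theta$. Each $\Phi_{\theta_j}x$ has the law of $x'$. Writing $I$ for mutual information and $\mathrm{KL}$ for relative entropy, the chain rule gives
$$I(x;\boldsymbol\theta)+\mathrm{KL}(\boldsymbol\theta\,\|\,\mathrm{Leb}^3)=3J.$$
Let $\delta$ be the minimal distance between the $\theta_j$. Since $\delta^{-1/2}$ is Lebesgue integrable, the variational inequality for relative entropy yields $\mathbb E\log(1/\delta)\le6J+O(1)$.

Apply Lemma 5 to $Y^{\mathbf s^\omega}(x)$ conditionally on $\boldsymbol\theta$, and use (11). Conditioning on $\boldsymbol\theta$ cannot increase entropy, and it lowers the entropy of a function of $x$ by at most $3J$. Hence
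$$3H_{\boldsymbol\alpha}(Y^{\mathbf s}(x'))\ge\sum_\xi H_{\boldsymbol\alpha+\xi\boldsymbol\ell}(Y^{\mathbf s^\omega}(x))-(108k+9)J-O(1).$$
Divide by $3$. Since $36k+3\le40k$, identity (12) absorbs the multiple of $J$ into the penalty term in $\mathcal D$. Taking the supremum over $x'$ finishes the proof. ∎

So, as the heights increase, the levels perform a random walk without drift. With small steps they hardly move at all.

**Corollary 7.** Fix $\varepsilon>0$. Suppose that $\varepsilon L\le s_i\le s_i^\omega\le L/2$ and $\varepsilon L\le\alpha_i\le\beta L/4$ for all $i\in S$. Then
$$\mathcal D(\mathbf s,\boldsymbol\alpha)\le\mathcal D(\mathbf s^\omega,\boldsymbol\alpha)+O_\varepsilon(L^{7/8}).$$

*Proof.* Let $n=\lceil\sqrt L\rceil$, and use successively the speeds $e^{-(n-j)L/n}\boldsymbol\omega$ for $j=1,\dots,n$. The height increments $\boldsymbol\ell^j$ have entries at most $\sqrt L$ and sum to $\mathbf s^\omega-\mathbf s$.

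Consider the walk $\boldsymbol\alpha+\sum_{l\le j}\xi_l\boldsymbol\ell^l$, where the $\xi_l$ are independent and uniform in $\{-1,0,1\}$. Each coordinate has variance at most $L^{3/2}$. Stop the walk if some coordinate moves by more than $L^{7/8}$. By Kolmogorov's inequality, this has probability $O(L^{-1/4})$.

Until that time Proposition 6 applies. So $\mathcal D(\mathbf s,\boldsymbol\alpha)$ is at most the expected terminal value of $\mathcal D$, plus $O(n)$. By (9), the terminal value is $O(L)$ if the walk was stopped, and is $\mathcal D(\mathbf s^\omega,\boldsymbol\alpha)+O(L^{7/8})$ otherwise. ∎

Combining large and small steps lets us move the levels of part of $S$ only.

**Lemma 8.** Fix $\varepsilon>0$ and put $\ell=\varepsilon L$. There is a partition $S=Q\sqcup R$ into nonempty sets such that, for both $P=Q$ and $P=R$,
$$\mathcal D(s,\boldsymbol\alpha)\le\frac13\sum_{\xi=-1}^1\mathcal D(s+k\ell,\ \boldsymbol\alpha+\xi\ell\mathbf 1_P)+o(L).$$
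This holds uniformly for $2\ell/\beta\le s\le L/2-k\ell$ and $3\ell\le\alpha_i\le\beta L/4-\ell$, $i\in S$.

*Proof.* Fix $o\in S$ and put $d_i=\log|t_i-t_o|$, with $d_o=-\infty$. Let $d$ be the largest finite value among the $d_i$ such that no $d_j$ lies in $(d-\ell,d)$. Put
$$R=\{i:d_i\ge d\},\qquad Q=\{i:d_i\le d-\ell\}.$$
On $R$ we have $d_i-d\le(k-2)\ell$. Use the following four speeds in order.

1. The shear $\boldsymbol\omega$ with $\log|\omega_i|=s+d_i-d$. It raises the heights on $R$ to $s+d_i-d$ and leaves $Q$ unchanged.
2. The shear $e^\ell\boldsymbol\omega$. Its height increment is exactly $\ell\mathbf 1_R$.
3. The constant speed $e^{s+\ell}$. Its height increment is exactly $\ell\mathbf 1_Q$.
4. The constant speed $e^{s+k\ell}$. It makes all heights equal to $s+k\ell$.

Apply Proposition 6 at step 2 if $P=R$, and at step 3 if $P=Q$. Apply Corollary 7 at the other three steps. ∎

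## 4. Proof of Theorem B

Put $\eta=\beta/21$.

### 4.1. From entropy to mixing

**Lemma 9.** If $\mathcal D(s,2s)\le\eta s/2$, then $\mathcal W(\mathbf t)\ll e^{-\eta s/(80k)}$.

*Proof.* We may assume that $s$ is large. Let $F$ have Lipschitz norm $O(1)$ and $\mu^{\otimes k}(F)=0$. Flows act diagonally on $M^k$.

Let $\mathsf S$ be convolution on $M$ with a smooth approximate identity of radius $\rho$. It is uniformly bounded on $L^2(\mu)$, and $\|\mathsf Sf\|_{W^6}\ll\rho^{-6}\|f\|_2$. Let $\mathsf K_tf=f\circ\phi_t$ and $\mathsf Pf=\mu(f)$. By (5),
$$\|\mathsf S^*\mathsf K_t\mathsf S-\mathsf S^*\mathsf P\mathsf S\|_{L^2\to L^2}\ll\rho^{-12}t^{-2\beta}.$$
By telescoping, the same bound holds for the difference of the $k$-th tensor powers. Also $\|\mathsf S^{\otimes k}F-F\|_\infty\ll\rho$. Taking $\rho=t^{-\beta/7}$ gives
$$|\mu^{\otimes k}(F\cdot F\circ\phi_t)|\ll t^{-3\eta}\qquad(t\ge1).$$

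It follows that the function
$$G(\mathbf y)=\int_0^1F(\phi_{e^s\theta}\,g_{-s}\mathbf y)\,d\theta=\int_0^1F(g_{-s}\phi^s_\theta\mathbf y)\,d\theta$$
satisfies $m^{\otimes k}(G^2)\ll e^{-3\eta s}$. By Lemma 4 it is $O(e^s)$-Lipschitz. By invariance of $\mu$, the correlation we must bound equals $\int G(Y^s(x))\,d\mu(x)$.

Let $\Omega=\{x:|G(Y^s(x))|>2e^{-\eta s}\}$. Every $2s$-cell meeting $Y^s(\Omega)$ lies in $\{|G|>e^{-\eta s}\}$. By Chebyshev's inequality, there are $O(e^{6ks-\eta s})$ such cells.

If $\mu(\Omega)>0$, test the definition of $\mathcal D$ on $\mu$ conditioned on $\Omega$. This gives
$$\eta s-O(1)-40k\log\frac1{\mu(\Omega)}\le\frac{\eta s}2.$$
So $\mu(\Omega)\ll e^{-\eta s/(80k)}$. The correlation is $O(e^{-\eta s}+\mu(\Omega))$. ∎

### 4.2. Arbitrary gaps

Set
$$n=\lceil160k^2/\eta\rceil,\qquad N=n^3,\qquad\ell=\frac{L}{100k^2N^3},\qquad s_0=\frac{n\ell}2.$$
For $\mathbf a\in[0,2N]^k$, define
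$$\mathcal E(\mathbf a)=\frac1{3\ell}\sup_{s_0\le s\le L/2}\Big\{\mathcal D(s,\ell\mathbf a)-\frac{s-s_0}{kN^2}\Big\}.$$
By (9),
$$\mathcal E(\mathbf a)\le|\mathbf a|_1,\qquad|\mathcal E(\mathbf a)-\mathcal E(\mathbf a')|\le|\mathbf a-\mathbf a'|_1+o(1).\tag{13}$$

For $s\ge L/4$ the subtracted term exceeds $12kN\ell$, while $\mathcal D\le6kN\ell$. At $s=s_0$ the expression in braces is at least $-O(1)$. So the supremum may be restricted to $s\le L/4$, where Lemma 8 applies.

Let $\mathbf a$ be supported on $S$, with entries in $[3,N+3]$ there, and let $P$ be either part of the partition of $S$. Lemma 8 gives $\mathcal E(\mathbf a)\le\frac13\sum_\xi\mathcal E(\mathbf a+\xi\mathbf 1_P)+\frac1{3N^2}+o(1)$. For large $L$, therefore,
$$\mathcal E(\mathbf a+\mathbf 1_P)+\mathcal E(\mathbf a-\mathbf 1_P)-2\mathcal E(\mathbf a)\ge-2N^{-2}.\tag{14}$$

**Claim.** For every nonempty $S$ and $0\le a\le N$,
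$$\mathcal E(a\mathbf 1_S)\le|S|^2a^{3/2}N^{-1/2}+12k|S|.$$

*Proof.* We use induction on $|S|$. The case $|S|=1$ follows from (10). Otherwise let $S=Q\sqcup R$ as in Lemma 8, and put $q=|Q|$, $r=|R|$.

Let $E$ be the piecewise bilinear interpolation on $[0,N]^2$ of the grid function
$$(a,b)\mapsto\mathcal E\big((a+3)\mathbf 1_Q+(b+3)\mathbf 1_R\big)+\frac{a^2+b^2}{N^2},\qquad a,b\in\{0,\dots,N\}.$$
By (14), $E$ is convex in each variable separately. By (13),
$$|E(a,b)-\mathcal E(a\mathbf 1_Q+b\mathbf 1_R)|\le4k+2+o(1)\le6k.\tag{15}$$

Put $x=q^{4/3}a/N$ and $y=r^{4/3}b/N$. We compare $E$ with
$$\Xi(a,b)=N\Big(\max(x,y)^{3/2}+3\min(x,y)\max(x,y)^{1/2}\Big).$$

On the boundary of the square we have
$$E\le\Xi+12k|S|-6k.\tag{16}$$
On the sides $a=0$ and $b=0$, this follows from the induction hypothesis and (15). On the other two sides $\max(x,y)\ge1$, so $\Xi\ge N(x+y)\ge qa+rb$, and we use (13) and (15).

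In the interior, $\Xi$ is $C^2$ in each variable separately. Indeed, the functions $y^{3/2}+3xy^{1/2}$ and $x^{3/2}+3yx^{1/2}$ have the same value and the same first two $x$-derivatives at $x=y$. Moreover, $\partial_a^2\Xi=0$ where $x\le y$, and $\partial_b^2\Xi=0$ where $y\le x$.

Thus, for $\epsilon>0$, the function $E-\Xi+\epsilon(a^2+b^2)$ has positive second differences, for small steps, in some coordinate direction at each interior point. It has no interior maximum. Letting $\epsilon\to0$ shows that (16) holds on the whole square.

Finally, suppose $q\le r$ and put $u=q/r$. The AM–GM inequality gives $3u^{4/3}\le2u+u^2$. Hence
$$\Xi(a,a)=a^{3/2}N^{-1/2}r^2(1+3u^{4/3})\le a^{3/2}N^{-1/2}(q+r)^2.$$
Together with (15) and (16), this proves the claim. ∎

Take $S=\{1,\dots,k\}$ and $a=n$. The claim gives $\mathcal E(n\mathbf 1)\le13k^2$, and so
$$\mathcal D(s_0,2s_0)\le39k^2\ell\le\eta s_0/2.$$
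The ratio $s_0/L=1/(200k^2n^8)$ is at least an absolute constant times $\beta^8k^{-18}$. Lemma 9 now proves part 1.

### 4.3. Comparable gaps

Constants may now depend on $A$. Put $\alpha=\beta L/(20k)$, $s_0=\alpha/2$ and $d=8\alpha/\beta$. Note that $s_0+kd\le L/2$. We show that for $|S|\ge2$, $o\in S$ and $s_0\le s\le L/2-d$,
$$\mathcal D(s,\alpha\mathbf 1_S)\le\mathcal D(s+d,\alpha\mathbf 1_{S\setminus\{o\}})+o(L).\tag{17}$$

Apply Corollary 7 with a shear centred at $o$. Since the gaps are comparable, we reach heights $\mathbf s$ with $s_o=s$ and $s+d-\log A\le s_i\le s+d$ for $i\in S\setminus\{o\}$.

Now let $\Phi_\theta=\phi_{\theta\exp(s+7\alpha/\beta)}$. Given $x'$, define $x$ and $J$ as in the proof of Proposition 6, so that (12) holds. For $i\ne o$, the points $Y_i^{\mathbf s}(x')$ and $Y_i^{\mathbf s}(x)$ are $O(e^{-\alpha})$ apart.

For fixed $x$, the curve $\theta\mapsto Y_o^{\mathbf s}(\Phi_\theta x)$ traverses a horocycle arc with speed $\asymp e^{7\alpha/\beta}$. Apply (E) to a bump function at scale $e^{-\alpha}$, whose $W^4$ norm is $O(e^{4\alpha})$. It shows that each $\alpha$-cell is visited for a set of $\theta$ of Lebesgue measure $O(e^{-3\alpha})$.

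Relative entropy decreases under maps. So the $\alpha$-cell of $Y_o^{\mathbf s}(x')$ has conditional entropy at least $3\alpha-J-O(1)$ given $x$. Therefore
$$H_{\alpha\mathbf 1_S}(Y^{\mathbf s}(x'))\ge H_{\alpha\mathbf 1_{S\setminus\{o\}}}(Y^{\mathbf s}(x))+3\alpha-J-O(1).$$
By (12), this gives $\mathcal D(\mathbf s,\alpha\mathbf 1_S)\le\mathcal D(\mathbf s,\alpha\mathbf 1_{S\setminus\{o\}})+O(1)$. If one index remains, (9) and (10) give (17). Otherwise, Corollary 7 with the constant speed $e^{s+d}$ gives (17).

Iterating (17) and using (10), we get $\mathcal D(s_0,2s_0)=o(L)$. Since $s_0=\beta L/(40k)$, Lemma 9 proves part 2.

### 4.4. The lower bound

Let $t_i=i\Delta$. The joint law is supported on the image $\Sigma$ of the map
$$y\mapsto(g_{-L}\phi_i^Ly)_{i=1}^k,$$
which is $O(\Delta)$-Lipschitz by Lemma 4. So the $\rho$-neighbourhood of $\Sigma$ has $\mu^{\otimes k}$-measure $O((\Delta/\rho)^3\rho^{3k})$.

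This measure is at most $1/2$ when $\rho$ is a small constant multiple of $\Delta^{-1/(k-1)}$. Testing against $\operatorname{dist}(\cdot,\Sigma)$ gives $\mathcal W(\mathbf t)\gg\rho$, which is part 3. ∎

## References

* [BEG] M. Björklund, M. Einsiedler, A. Gorodnik, *Quantitative multiple mixing*, J. Eur. Math. Soc. 22 (2020).
* [BH] T. Bénard, W. He, *Multislicing and effective equidistribution for random walks on some homogeneous spaces*, preprint (2024).
* [FF] L. Flaminio, G. Forni, *Invariant distributions and time averages for horocycle flows*, Duke Math. J. 119 (2003).
* [FU] G. Forni, C. Ulcigrai, *Time-changes of horocycle flows*, J. Mod. Dyn. 6 (2012).
* [KR1] A. Kanigowski, D. Ravotti, *Polynomial 3-mixing for smooth time-changes of horocycle flows*, arXiv:1909.08799.
* [KR2] A. Kanigowski, D. Ravotti, *Multiple mixing for parabolic systems*, arXiv:2410.13686.
* [L] Z. Lin, *Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups*, arXiv:2511.15696.
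* [LMW] E. Lindenstrauss, A. Mohammadi, Z. Wang, *Effective equidistribution for some one parameter unipotent flows*, preprint (2022).
* [Ma] B. Marcus, *The horocycle flow is mixing of all degrees*, Invent. Math. 46 (1978).
* [Ra] M. Ratner, *The rate of mixing for geodesic and horocycle flows*, Ergodic Theory Dynam. Systems 7 (1987).
* [R1] D. Ravotti, *Asymptotics and limit theorems for horocycle ergodic integrals à la Ratner*, J. Éc. polytech. Math. 10 (2023).
* [R2] D. Ravotti, *Mixing asymptotics for time-changes of horocycle flows*, arXiv:2512.01488.
* [V] A. Venkatesh, *Sparse equidistribution problems, period bounds and subconvexity*, Ann. of Math. 172 (2010).
* [W] Z. J. Wang, *Multiple mixing and multiple fractional cohomological equation: semisimple setting*, arXiv:2605.21173.
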